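# The vanishing cycles formula in degree $p$ from a single determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Saïdi's local Riemann–Hurwitz formula for cyclic covers of degree $p$ between formal germs of curves in mixed characteristic $(0,p)$. We apply the Weierstrass division theorem to the determinant of $1,z,\dots,z^{p-1}$, where $z$ is a Kummer generator of the cover. The branch points and the boundaries, étale or radicial, are all treated by the same elementary count.

## 0. Introduction

Fix a complete discrete valuation ring $R$, with uniformiser $\pi$, whose fraction field $K$ has characteristic $0$ and whose residue field $k$ is algebraically closed of characteristic $p>0$. We give a new proof of the following theorem of Saïdi ([Sa], 2.4). The notation is recalled in 2.1.

**Theorem (2.4).** *Let $f:\mathcal Y\to\mathcal X$ be a $\mathbb Z/p\mathbb Z$-Galois cover of normal formal germs of $R$-curves, with closed points $y$ and $x$ and with reduced special fibres. Let $(G_{k,i},m_i,h_i)_{i\in I}$ be its reduction types above the boundaries of $\mathcal X$, and let $d_\eta$ be the degree of its ramification divisor on the generic fibre. Then*
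$$2g_y-2=p(2g_x-2)+d_\eta-d_s,\qquad d_s:=\sum_{i\in I^{\rm rad}\cup I^{\rm et}}(m_i-1)(p-1).$$
*Here $i\in I^{\rm rad}$ means that $G_{k,i}$ is radicial, and $i\in I^{\rm et}$ means that $G_{k,i}$ is étale and $m_i\ne0$.*

The proof in [Sa] extends $f$ to a cover of proper curves by formal patching. One can also reach the theorem through a formula of Kato on discriminants of valuation rings of rank two, or through the Riemann–Hurwitz formulas for non-archimedean analytic curves (cf. 2.2). We use none of these. Beyond standard facts on discrete valuation rings and cyclic field extensions, our only tool is Weierstrass division.

The method is as follows. The rings $A\subset B$ of the two germs are free over a subring $R[[T]]$. If $z$ is a Kummer generator, the inclusion $A[z]\subset B$ therefore has a determinant, which is a power series. Its zeros on the generic fibre are read off from the equation $z^p=u$. On each boundary, $z$ becomes a generator of the ring of integers after a translation and a division by a **constant** in $R$. These operations do not affect the Weierstrass degree, so we can also compute that degree on the special fibre. The two counts give the formula.

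Section I contains two lemmas on lattices, and Section II the proof. Section III illustrates the computation above a double point.

## I. Indices of lattices

**1.1.** Let $V$ be a discrete valuation ring with uniformiser $s$, valuation $v$ and fraction field $F$. Let $M,N$ be $V$-lattices in a finite-dimensional $F$-vector space $E$. Their **index** is
$$[M:N]:=v(\det\varphi)\in\mathbb Z,$$
where $\varphi$ is any automorphism of $E$ with $\varphi(M)=N$ (cf. [Se], III, §1). It is preserved by isomorphisms, is additive in direct sums, and satisfies $[M:N]+[N:P]=[M:P]$. If $N\subset M$, it is the length of $M/N$. For $V=k[[t]]$ it thus equals $\dim_k M/(M\cap N)-\dim_k N/(M\cap N)$, an expression which does not involve $t$.

If $E=F[w]$ is an $F$-algebra of dimension $p$, we write
$$L(w):=V+Vw+\dots+Vw^{p-1}.$$
The element $w$ need not be integral over $V$.

**1.2. Lemma.** *Let $E=F[w]$ have dimension $p$, and let $V'\subset E$ be a $V$-subalgebra which is a lattice.*

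*a) Suppose that $w=cw_0$ with $c\in F^\times$ and $V'=V[w_0]$, and put $a:=p\,v(c)$. Then $2[V':L(w)]=(p-1)a$.*

*b) Suppose that $V'$ is a discrete valuation ring with ramification index $p$ over $V$, and that the normalised valuation $a$ of $w$ in $E$ is prime to $p$. Then $2[V':L(w)]=(p-1)(a-1)$.*

**Proof.** In a), the determinant is $c^{p(p-1)/2}$.

In b), write $ja=pq_j+e_j$ with $0\le e_j<p$, for $0\le j<p$. The $e_j$ are a permutation of $0,\dots,p-1$, and $s^{-q_j}w^j$ has valuation $e_j$. These $p$ elements therefore give a basis of $V'/sV'$, hence of $V'$. The index is $\sum q_j=\frac{a-1}{p}\sum j=(a-1)(p-1)/2$. ∎

**1.3.** From now on a bar denotes reduction modulo $\pi$, and a subscript $K$ denotes inversion of $\pi$. Put $\Lambda:=R[[T]]$, so that $\bar\Lambda=k[[t]]$. Let $\mathcal O$ be the completion of $\Lambda_{(\pi)}$, a discrete valuation ring with residue field $k((t))$.

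We use the Weierstrass division theorem ([Bo], VII, §3, no. 8) in the following form: *if $D\in\Lambda$ and $\bar D\neq0$, then $\Lambda/D\Lambda$ is a free $R$-module of rank $\operatorname{ord}_t\bar D$.* Recall also that $\Lambda_K$ is a principal ideal domain.

**1.4. Lemma.** *Let $\alpha:M\to N$ be a homomorphism of finite free $\Lambda$-modules. Suppose that $\alpha\otimes\mathcal O=\beta\circ\gamma$, where $\beta:M\otimes\mathcal O\to N\otimes\mathcal O$ is an isomorphism and $\gamma$ is an endomorphism of $M\otimes\mathcal O$ with $\det\gamma\in R\setminus\{0\}$. Then*
$$\dim_K(\operatorname{Coker}\alpha)_K=[\bar N:\bar\beta(\bar M)].$$

**Proof.** Choose bases of $M$ and $N$. The element $D:=\det\beta=\det\alpha/\det\gamma$ lies in $\Lambda_K$ and is a unit of $\mathcal O$. Hence $D\in\Lambda$ and $\bar D\ne0$. By the theory of elementary divisors over $\Lambda_K$, the left side is $\dim_K\Lambda_K/D\Lambda_K$. The right side is $\operatorname{ord}_t\bar D$ by definition. They agree by 1.3. ∎

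## II. Computation of the genus

**2.1.** As in [Sa], we assume that $R$ contains a primitive $p$-th root of unity $\zeta$. This is no restriction: adjoining $\zeta$ changes neither the special fibres nor $d_\eta$, and the germs stay normal because their special fibres are reduced and their generic fibres are regular. Put $\lambda:=\zeta-1$, so that $p/\lambda^{p-1}\equiv-1 \pmod\pi$. Let $v_K$ be the normalised valuation of $K$.

Write $\mathcal X=\operatorname{Spf}A$ and $\mathcal Y=\operatorname{Spf}B$. Thus $A\subset B$ is a finite extension of complete noetherian normal local domains of dimension $2$, flat over $R$ and with residue field $k$. The ring $A$ is the ring of invariants of an automorphism $\sigma$ of $B$ of order $p$, and $\bar A,\bar B$ are reduced. A **Kummer generator** is a nonzero $z\in B$ with $\sigma z=\zeta z$. One exists by Kummer theory, after clearing denominators.

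Let $\tilde A$ be the normalisation of $\bar A$, and $r_x$ its number of maximal ideals. Put
$$\delta_x:=\dim_k\tilde A/\bar A,\qquad g_x:=\delta_x-r_x+1.$$
Define $\tilde B,r_y,\delta_y,g_y$ in the same way.

Let $(\wp_i)_{i\in I}$ be the primes of $A$ minimal over $\pi$. The completion $A_i$ of $A_{\wp_i}$ is a discrete valuation ring with uniformiser $\pi$ and residue field $k((t_i))$, and $\tilde A=\prod k[[t_i]]$. The $\operatorname{Spf}A_i$ are the **boundaries** of $\mathcal X$.

The algebra $B_i:=B\otimes_AA_i$ is free of rank $p$ over $A_i$, with ring of invariants $A_i$. We have $\tilde B=\prod\tilde B_i$, where $\tilde B_i$ is the integral closure of $k[[t_i]]$ in $\bar B_i$. The Galois group is transitive on the primes above $\wp_i$, and $\bar B$ is reduced, so there are two possibilities.

- The boundary is **split**: $B_i$ is a product of $p$ copies of $A_i$, permuted cyclically by $\sigma$.
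- The ring $B_i$ is a discrete valuation ring with uniformiser $\pi$. Then $\bar B_i$ is a field of degree $p$ over $k((t_i))$. Its ramification index over $k((t_i))$ is $p$, because $k$ is algebraically closed.

Let $I'\subset I$ be the set of non-split boundaries. Counting branches gives
$$r_y=p\,r_x-(p-1)|I'|.\tag{1}$$

Finally, choose $T$ in the maximal ideal of $A$ and outside all the $\wp_i$. The rings $\bar A$ and $\bar B$ are finite and torsion-free, hence free, over $k[[t]]$. Since $A$ and $B$ are $\pi$-adically complete and flat over $R$, bases lift. So **$A$ and $B$ are finite free modules over $\Lambda=R[[T]]$**. The primes of $A$ above $\pi\Lambda$ are the $\wp_i$, so ([Se], II, §3)
$$A\otimes_\Lambda\mathcal O=\prod_iA_i,\qquad B\otimes_\Lambda\mathcal O=\prod_iB_i.\tag{2}$$

The next lemma is well known (cf. [Sa-1], 2.4, where it is attributed to Hyodo). It underlies the definition of the reduction type, and we include a proof for completeness.

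**2.1.1. Lemma.** *For each $i\in I$ there are $Z\in B_i^\times$ and $W\in B_i$, with $\sigma Z=\zeta Z$ and $B_i=A_i[W]$, such that one of the following holds for some $\theta\in k((t_i))$:*

- *type $\mu_p$: $Z=W$ and $\bar W^p=\theta$;*
- *type $\alpha_p$: $Z=1+\pi^nW$ with $0<n<v_K(\lambda)$, and $\bar W^p=\theta$;*
- *type $\mathbb Z/p\mathbb Z$: $Z=1+\lambda W$ and $\bar W^p-\bar W=\theta$.*

*A split boundary is of the last type, with $\bar W=(0,1,\dots,p-1)$.*

**Proof.** In the split case take $Z=(1,\zeta,\dots,\zeta^{p-1})$, with the factors suitably ordered.

Otherwise, by Nakayama's lemma, any $W\in B_i$ with $\bar W\notin\bar A_i$ generates $B_i$. Divide a Kummer generator by a power of $\pi$ to get a unit $Z$. Its class in the free module $B_i/A_i$ is nonzero, so $Z=c+\pi^nW$ with $c\in A_i$, $n\ge0$ and $\bar W\notin\bar A_i$. If $n=0$, we replace $W$ by $Z$ and obtain the first type.

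If $n>0$, then $c$ is a unit, and after dividing by it we may assume $c=1$. The minimal polynomial $\pi^{-np}\big((1+\pi^nX)^p-Z^p\big)$ of $W$ has coefficients in $A_i$. The coefficient of $X$ is $p/\pi^{n(p-1)}$, so $n\le v_K(\lambda)$, and the coefficients of $X^2,\dots,X^{p-1}$ are divisible by $\pi$. If $n<v_K(\lambda)$ we obtain the second type. If $n=v_K(\lambda)$, we rescale $W$ to replace $\pi^n$ by $\lambda$ and obtain the third. ∎

**2.1.2. Definition** ([Sa-1], 1.3–1.5 and 3.2). These equations present $\operatorname{Spf}B_i\to\operatorname{Spf}A_i$ as a torsor under $\mu_p$, or under the kernel of the isogeny $X\mapsto((1+\pi^nX)^p-1)/\pi^{np}$. The special fibre $G_{k,i}$ of this group scheme is the one that names the type. The **conductor** $m_i$ is defined as follows, where $\operatorname{ord}$ is the order in $t_i$ of a function or a differential form.

- For type $\mu_p$, $m_i:=-1-\operatorname{ord}(d\theta/\theta)$.
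- For type $\alpha_p$, $m_i:=-1-\operatorname{ord}(d\theta)$.
- For type $\mathbb Z/p\mathbb Z$, $m_i$ is the Hasse conductor. It is $0$ in the split case. Otherwise it is the positive integer prime to $p$ such that $\operatorname{ord}(\theta-\bar b^p+\bar b)=-m_i$ for some $b\in A_i$.

The **reduction type** is $(G_{k,i},m_i,h_i)$, where $h_i$ is a residue which does not enter the formula. Note that $I'=I^{\rm rad}\cup I^{\rm et}$.

**2.2.** Before giving the proof we describe the earlier approaches. Nothing in this paragraph is used later.

The closest is Kato's ([Ka], 5.7; see also [Ba], §3). For a cover of degree $n$ he proves that $2\delta_y-2n\delta_x$ equals $d_\eta$ minus a boundary term. This term is defined by discriminants of henselian valuation rings of rank two, and inseparable reduction is allowed. The proof uses algebraic $K$-theory. To deduce 2.4 from it, one must still express these discriminants through the $m_i$. The principle of comparing a determinant on the two fibres, with $\delta$ arising from the normalisation, is taken from Kato's work, where it is applied to the trace form.

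There are also Riemann–Hurwitz formulas for analytic curves. They rest on a Lefschetz trace formula ([Hu], 7.3), on skeleta and the different function ([Co-Te-Tr], 6.2.7), or on triangulations and Runge approximation ([Boj]).

All these results apply to more general covers than ours. By using the Kummer generator in place of the trace form, we need no discriminant or different on the boundaries, no valuation of rank two, and no global curve.

**2.3. The lattice of a Kummer generator.** Let $z\in B$ be any Kummer generator, and put $u:=z^p\in A$. Define
$$\deg(u):=\dim_KA_K/uA_K.$$
For $i\in I$, write $u$ as a power of $\pi$ times a unit $u_i$ of $A_i$, and define $\operatorname{ord}_i(u):=\operatorname{ord}(\bar u_i)$. Both $\deg$ and $\operatorname{ord}_i$ take products to sums.

We apply 1.2 first on the generic fibre and then on the boundaries.

**2.3.1. Proposition.** *We have $2\dim_K B_K/A_K[z]=(p-1)\deg(u)-d_\eta$.*

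**Proof.** Let $V$ be the local ring of the Dedekind domain $A_K$ at a maximal ideal $P$, with uniformiser $s$ and residue field $\kappa(P)$. Put $V':=B\otimes_AV$ and $a:=v_P(u)$.

If $p\mid a$, then $w_0:=z/s^{a/p}$ is a $p$-th root of a unit. As $p$ is invertible in $V$, the ring $V[w_0]$ is étale over $V$, hence equal to $V'$. So $P$ is unramified, and $2[V':L(z)]=(p-1)a$ by 1.2 a).

If $p\nmid a$, then $P$ is totally and tamely ramified, and contributes $(p-1)[\kappa(P):K]$ to $d_\eta$. The valuation of $z$ in $V'$ is $a$, so $2[V':L(z)]=(p-1)a-(p-1)$ by 1.2 b).

Multiply by $[\kappa(P):K]$ and sum over $P$. ∎

**2.3.2. Proposition.** *For each $i\in I$ we can write $z=c_i+\rho_iw_i$, with $c_i\in A_i$, $\rho_i\in R\setminus\{0\}$ and $B_i=A_i[w_i]$, in such a way that the $k[[t_i]]$-lattice $L(\bar w_i)$ satisfies*
$$2[\tilde B_i:L(\bar w_i)]=\begin{cases}(p-1)\operatorname{ord}_i(u)&\text{if }i\notin I',\\ (p-1)(\operatorname{ord}_i(u)-m_i-1)&\text{if }i\in I'.\end{cases}$$

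**Proof.** Take $Z,W,\theta$ as in 2.1.1. The quotient $z/Z$ is nonzero and invariant, so $z=\pi^ecZ$ with $e\geq 0$ and $c\in A_i^\times$. In particular $\operatorname{ord}_i(u)=\operatorname{ord}(\bar c^p\bar Z^p)$. For any $b\in A_i$, the element
$$w_i:=c\,(W-b)$$
generates $B_i$. In each type $Z=\varepsilon+\rho W$ with $\varepsilon\in\{0,1\}$ and $\rho\in R\setminus\{0\}$. Hence $z=\pi^ec(\varepsilon+\rho b)+\pi^e\rho\,w_i$ has the required form. It remains to choose $b$.

In the split case take $b=0$. Then $\tilde B_i=k[[t_i]][\bar W]$ and $\operatorname{ord}_i(u)=p\operatorname{ord}(\bar c)$, so 1.2 a) applies.

In the non-split case let $\nu$ be the normalised valuation of $\bar B_i$. It restricts to $p\cdot\operatorname{ord}$ on $k((t_i))$, so $\operatorname{ord}_i(u)=\nu(\bar c\bar Z)$. We claim that, for a suitable $b$,
$$q:=\nu(\bar W-\bar b)\ \text{ is prime to $p$ and equals }\ \nu(\bar Z)-m_i.$$

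- For the radicial types, $\theta$ is not a $p$-th power, since $\bar W\notin k((t_i))$. Choose $b$ so that $\bar b^p$ is the sum of the terms of $\theta$ with exponent divisible by $p$. Then $q=\operatorname{ord}(\theta-\bar b^p)=1+\operatorname{ord}(d\theta)$ is prime to $p$. Moreover $\nu(\bar Z)$ is $\operatorname{ord}\theta$ for $\mu_p$ and $0$ for $\alpha_p$. This gives the claim.
- For the étale type, take $b$ as in 2.1.2. Then $(\bar W-\bar b)^p-(\bar W-\bar b)$ has valuation $-pm_i<0$. So $q=-m_i$, while $\bar Z=1$.

It follows that $\nu(\bar w_i)=\nu(\bar c)+q=\operatorname{ord}_i(u)-m_i$. This integer is prime to $p$, because $p$ divides $\nu(\bar c)$. Now apply 1.2 b). ∎

**2.4. Theorem.** *For every cover $f:\mathcal Y\to\mathcal X$ as in 2.1,*
$$2g_y-2=p(2g_x-2)+d_\eta-\sum_{i\in I^{\rm rad}\cup I^{\rm et}}(m_i-1)(p-1).$$

**Proof.** Consider the $\Lambda$-linear map
$$\alpha:A^{\oplus p}\to B,\qquad (a_0,\dots,a_{p-1})\mapsto\sum_j a_jz^j.$$
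By (2), $\alpha\otimes\mathcal O$ is the product of the maps $\alpha_i:A_i^{\oplus p}\to B_i$ given by the same formula. Let $\beta_i:A_i^{\oplus p}\to B_i$ be the isomorphism $(a_j)\mapsto\sum a_jw_i^j$, with $w_i$ as in 2.3.2.

Expanding $z^j=(c_i+\rho_iw_i)^j$ gives $\alpha_i=\beta_i\gamma_i$, where $\gamma_i$ is a triangular matrix over $A_i$ with diagonal $1,\rho_i,\dots,\rho_i^{p-1}$. The determinant of $\gamma_i$ over $\mathcal O$ is thus a power of $\rho_i$, and lies in $R\setminus\{0\}$. So 1.4 applies with $\beta=\prod\beta_i$ and $\gamma=\prod\gamma_i$. Since $\bar\beta(\tilde A^{\oplus p})=\prod L(\bar w_i)$, it yields
$$\begin{aligned}\dim_KB_K/A_K[z]&=[\bar B:\bar\beta(\bar A^{\oplus p})]\\&=[\bar B:\tilde B]+[\tilde B:\bar\beta(\tilde A^{\oplus p})]+[\tilde A^{\oplus p}:\bar A^{\oplus p}]\\&=-\delta_y+\sum_{i\in I}[\tilde B_i:L(\bar w_i)]+p\,\delta_x.\end{aligned}\tag{3}$$
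Doubling (3) and substituting 2.3.1 and 2.3.2, we get
$$(p-1)\Big(\deg(u)-\sum_{i\in I}\operatorname{ord}_i(u)\Big)=2p\,\delta_x-2\delta_y+d_\eta-(p-1)\sum_{i\in I'}(m_i+1).\tag{4}$$

This holds for every Kummer generator $z$, and the right side does not depend on $z$. Replacing $z$ by the Kummer generator $z^{p+1}$ multiplies the left side by $p+1$. **Hence both sides of (4) vanish.** Combining this with (1), we find
$$\begin{aligned}2g_y-2=2\delta_y-2r_y&=p(2\delta_x-2r_x)+d_\eta-(p-1)\sum_{i\in I'}(m_i+1)+2(p-1)|I'|\\&=p(2g_x-2)+d_\eta-(p-1)\sum_{i\in I'}(m_i-1).\end{aligned}$$
As $I'=I^{\rm rad}\cup I^{\rm et}$, this is the formula. ∎

## III. Covers of semi-stable germs

**3.1.** Suppose that $x$ is a smooth point or an ordinary double point, so that $g_x=0$. Writing $d_\eta=r(p-1)$, we obtain from 2.4
$$2g_y=(p-1)\Big(r-2-\sum_{i\in I'}(m_i-1)\Big).$$
When no boundary splits, this gives $g_y=(r-m_1-1)(p-1)/2$ at a smooth point and $g_y=(r-m_1-m_2)(p-1)/2$ at a double point, as in [Sa], 3.1.1 and 3.2.1.

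The following example shows that the constants $\rho_i$ can differ from one boundary to another, and that the indices in (3) can be negative.

**3.2. Example.** Let $A=R[[T_1,T_2]]/(T_1T_2-\pi^{pn})$ with $0<n<v_K(\lambda)$. Let $B$ be the normalisation of $A$ in the extension $z^p=1+T_1$.

- On the boundary with parameter $T_1$ we have $z=1+w_1$ and $\bar w_1^p=t_1$. The type is $\mu_p$, the conductor is $-1$, and the index is $0$.
- On the boundary with parameter $T_2$ we have $z=1+\pi^nw_2$ and $\bar w_2^p=t_2^{-1}$. The type is $\alpha_p$, the conductor is $1$, and the index is $-(p-1)$.

Since $1+T_1$ is a unit, $B_K=A_K[z]$. Thus (3) reads $0=-\delta_y-(p-1)+p$. So $\delta_y=1$, $r_y=2$ and $g_y=0$.

**3.3. Remark.** Besides Kato's principle recalled in 2.2, several ingredients are classical. The count in 1.2 b) is the usual computation of the $\delta$-invariant of $z^p=s^a$, and this value also appears in [Sa], 2.3.1. Weierstrass preparation is a standard tool for covers of discs and annuli (cf. [Lu], [Gr-Ma]). The identity $\deg(u)=\sum_i\operatorname{ord}_i(u)$ is the known formula for the number of zeros of a function on a formal fibre (cf. [Bo-Lu], §3). Here it comes out of (4) and does not have to be proved beforehand. What we have added is the factorisation $\alpha=\beta\gamma$ of the Kummer lattice, and the substitution $z\mapsto z^{p+1}$ which separates that identity from the genus formula.
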